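\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Distance constants on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F^\infty$ be the non-commutative Hardy algebra on the full Fock space with $n$ generators. Arias and Popescu proved that $F^\infty$ and its weakly closed unital subalgebras are reflexive. We obtain the optimal quantitative form of this theorem for $n\ge2$: the hyperreflexivity constant of $F^\infty$ is exactly $3$. Thus Bercovici's upper bound cannot be improved.

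For $n=1$ the constant is less than $1.9$, where the previous bound was $13$. The same estimate holds for the algebra generated by any isometry, where the previous bound was $95$, and for all of its weak* closed subspaces.

We also construct free semigroup algebras whose constant exceeds $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H^\infty$ act on the Hardy space $H^2$ by multiplication. Sarason [S] proved that this algebra, and each of its weakly closed unital subalgebras, is determined by its invariant subspaces. There is a quantitative version of this property. For a unital algebra $\U\subset B(\Hh)$ and $T\in B(\Hh)$, put
\begin{equation}\label{beta}
\beta(T,\U)=\sup\{\|Q^\perp TQ\|:Q\in\Lat\U\}.
\end{equation}
The algebra is \emph{reflexive} if $\beta(\cdot,\U)$ vanishes only on $\U$. It is \emph{hyperreflexive} if, in addition, $\dist(T,\U)\le C\beta(T,\U)$ for some $C$ and all $T$. The least such $C$ is the \emph{distance constant} $\kappa(\U)$. The notion comes from Arveson's distance formula for nest algebras [Ar].

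Davidson [D] proved that $\kappa(H^\infty)\le19$, with the bound $39$ for subalgebras. Kli\'s and Ptak [KP1] lowered $19$ to $13$. Fuller and Kennedy [FK] obtained the bound $95$ for the algebra generated by an arbitrary isometry.

\medskip

The non-commutative analogue of $H^2$ is the full Fock space $\F^2(\Hh_n)$. The analogue of $H^\infty$ is Popescu's algebra $F^\infty$ [Po1], which we identify with the weakly closed unital algebra generated by the left creation operators $S_1,\dots,S_n$. Arias and Popescu [AP, Theorems 4.1 and 4.2] extended Sarason's theorem to $F^\infty$.

For $n\ge2$, Davidson and Pitts [DP] then proved that $\kappa(F^\infty)\le51$. Bercovici [B] reduced this to $3$, for $F^\infty$ and for all its weakly closed subspaces. Kennedy [K] extended the bound $3$ to every free semigroup algebra isomorphic to $F^\infty$, and Fuller and Kennedy [FK] proved the bound $\sqrt{26}$ for all free semigroup algebras with $n\geq 2$. As far as we know, none of these bounds had been shown to be sharp.

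In this paper we prove the following.
\begin{enumerate}
\item[1.] If $n\ge2$, then $\kappa(F^\infty)=3$. The constant remains $3$ if in \eqref{beta} we allow the invariant subspaces of any fixed finite ampliation. The upper bound is Bercovici's, and the lower bound is new.
\item[2.] If $n=1$, then $\kappa(\U)<1.9$ for every weak* closed subspace $\U$ of $H^\infty$. The same is true with any isometry in place of the shift.
\item[3.] There are free semigroup algebras with $\kappa>3$.
\end{enumerate}
So the distance constant separates the commutative case from the non-commutative one. We do not determine its exact value for $n=1$; we show that it lies between $2/\sqrt3$ and $1.9$.

Section 1 contains the definitions, the two theorems that we quote, and an estimate for Gaussian variables. In Section 2 we will compute the constant for $n\ge2$, and in Section 3 we will treat a single isometry. Section 4 gives two examples that mark the limits of these results, and Section 5 lists what remains open.

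\section{Preliminaries}

All Hilbert spaces are separable. Let $\U$ be a linear subspace of $B(\Hh)$ and $m\ge1$. Define
\[
\beta_m(T,\U)=\sup\Bigl\{\inf_{A\in\U}\Bigl(\sum_{i=1}^m\|(T-A)z_i\|^2\Bigr)^{1/2}:\ \sum_{i=1}^m\|z_i\|^2\le1\Bigr\}.
\]
Let $\kappa_m(\U)$ be the least $C$ such that $\dist(T,\U)\le C\beta_m(T,\U)$ for all $T$. This is the $m$-hyperreflexivity constant of [KP2]. We write $\beta=\beta_1$ and $\kappa=\kappa_1$. Clearly $\kappa_m\le\kappa$. If $\U$ is a unital algebra, then $\beta$ agrees with \eqref{beta}, and $\beta_m(T,\U)=\beta(T^{(m)},\U^{(m)})$, where $T^{(m)}$ is the direct sum of $m$ copies of $T$.

It follows from the definition that
\begin{equation}\label{rankone}
y\perp\U x\quad\Longrightarrow\quad|\langle Tx,y\rangle|\le\tfrac12\,\beta(T,\U)\,(\|x\|^2+\|y\|^2).
\end{equation}
If $\U$ is weak* closed, trace duality shows that $\dist(T,\U)$ is the supremum of $|\psi(T)|$ over the functionals
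\begin{equation}\label{dual}
\psi(A)=\sum_j\langle Ax^j,y^j\rangle,\qquad\sum_j\|x^j\|^2\le1,\quad\sum_j\|y^j\|^2\le1,
\end{equation}
that vanish on $\U$.

A \emph{free semigroup algebra} $\A$ is the weakly closed unital algebra generated by isometries $S_1,\dots,S_n$ with orthogonal ranges. Let $\F$ be the set of finite words in the letters $1,\dots,n$, and for $f\in\F$ let $S_f$ be the corresponding product of the $S_i$. A vector $\Omega$ is \emph{wandering} if $\{S_f\Omega:f\in\F\}$ is orthonormal. The vacuum vector of $\F^2(\Hh_n)$ is wandering for $F^\infty$.

We quote two results. The first is stated in this form in [JP, Theorem 2.4].

\begin{theorem}[Bercovici {[B]}]\label{Ber}
If a weakly closed subspace $\U\subset B(\Hh)$ commutes with two isometries having orthogonal ranges, then $\kappa(\U)\le3$.
\end{theorem}

\begin{theorem}[Kennedy {[K]}]\label{Ken}
Let $\A$ be a free semigroup algebra with $n\ge2$. Either $\A$ is a von Neumann algebra or it has a wandering vector. If $\A$ is algebraically isomorphic to $F^\infty$, then it has a wandering vector and $\kappa(\A)\le3$.
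\end{theorem}

Let $G=\int_0^\infty e^{-t}(1+t)^{-1}\,dt=0.59634\ldots$ be the Euler--Gompertz constant, and put
\[
\gamma=\sqrt{2(1-G)}<0.9 .
\]

\begin{lemma}\label{gauss}
Let $u$ and $v$ be square summable linear combinations of independent standard complex Gaussian variables. Then
\[
\E\,|u\bar v-\E(u\bar v)|\le\gamma\,(\E|u|^2)^{1/2}(\E|v|^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
After multiplying by scalars, we may assume that $u$ is standard and $v=\rho u+\sqrt{1-\rho^2}\,u'$, where $0\le\rho\le1$ and $u'$ is an independent copy of $u$. Let $Z=u\bar v-\rho$ and $R=|u|^2$. Then $R$ has density $e^{-t}$, and
\[
\E(|Z|^2\mid u)=\rho^2(R-1)^2+(1-\rho^2)R.
\]
By the Cauchy--Schwarz inequality,
\[
(\E|Z|)^2\le\E(1+R)\;\E\frac{|Z|^2}{1+R}=2\bigl[\rho^2(4G-2)+(1-\rho^2)(1-G)\bigr].
\]
Since $G<3/5$, we have $4G-2<1-G$, and the right side is at most $\gamma^2$.
\end{proof}

\section{Sharpness results}

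The goal of this section is

\begin{theorem}\label{main}
If $n\ge2$, then $\kappa_m(F^\infty)=3$ for every $m\ge1$. In particular, $3$ is the least constant $C$ such that
\[
\dist(T,\U)\le C\sup\{\|Q^\perp TQ\|:Q\in\Lat\U\}
\]
for all $T\in B(\F^2(\Hh_n))$ and all weakly closed unital subalgebras $\U$ of $F^\infty$.
\end{theorem}

It will follow from

\begin{theorem}\label{lower}
If a free semigroup algebra $\A$ with $n\ge2$ has a wandering vector, then $\kappa_m(\A)\ge3$ for every $m\ge1$.
\end{theorem}

The proof rests on a finite dimensional subspace $E$ with two properties that pull in opposite directions. Each vector of $E$ is almost reversed by an isometry of $\A$ whose constant term is almost $1$. On the other hand, the average of the vector states over $E$ sees almost nothing but the constant term.

Let $\Omega$ be a wandering vector. Fix an integer $d\ge\max(m,2)$ and put
\[
r=1-d^{-3/2},\qquad s=1-d^{-1/4}.
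\]
Choose distinct words $f_{ij}$ and $g_i$, $1\le i,j\le d$, all of the same length $\ell$ and all beginning with the letter $1$. Let $A_{ij}=d^{-1/2}S_{f_{ij}}\in S_1\A$. For $1\le i\le d$ define
\[
x_i=\sqrt{1-r^2}\;\sum_{k=0}^\infty r^k\sum_{i_1,\dots,i_k=1}^d A_{i_0i_1}A_{i_1i_2}\cdots A_{i_{k-1}i_k}S_{g_{i_k}}\Omega,\qquad i_0=i.
\]
These vectors are values of a Poisson kernel in the sense of [Po2]. They are matrix versions of the vectors $z_\lambda$ of [AP, Example 8].

All the words that occur in $x_1,\dots,x_d$ are distinct, and the $k$-th inner sum has norm one. Hence the $x_i$ are orthonormal. Let $E$ be their span. It lies in the range of $S_1$. Since
\[
x_i=\sqrt{1-r^2}\,S_{g_i}\Omega+r\sum_jA_{ij}x_j,
\]
we have
\begin{equation}\label{rel}
A_{ij}^*A_{kl}=\frac1d\,\delta_{ik}\delta_{jl}I,\qquad A_{ij}^*x_k=\frac rd\,\delta_{ik}\,x_j .
\end{equation}
Finally, define the state
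\[
\tau(X)=\frac1d\sum_{i=1}^d\langle Xx_i,x_i\rangle,\qquad X\in B(\Hh).
\]

\begin{lemma}\label{average}
For every $B\in\A$, $\ |\tau(S_1B)|\le d^{-1/4}\|B\|$.
\end{lemma}

\begin{proof}
Let $f$ be a non-empty word with $\langle S_fx_i,x_i\rangle\ne0$. Then $fw=w'$ for two words $w,w'$ occurring in $x_i$. Both consist of at least one block of length $\ell$. Therefore $f=f_{ii_1}f_{i_1i_2}\cdots f_{i_{k-1}i_k}$ for some $k\ge1$. By \eqref{rel}, $S_f^*x_i=r^kd^{-k/2}x_{i_k}$, and so $i_k=i$.

Thus $\tau(S_f)=r^kd^{-k/2-1}$ if $f$ is one of the $d^k$ words given by closed paths of length $k$, and $\tau(S_f)=0$ for all other non-empty words. It follows that
\[
\sum_{f\ne\emptyset}|\tau(S_f)|^2=\frac1{d^2}\sum_{k\ge1}r^{2k}\le\frac1{d^2(1-r)}=d^{-1/2}.
\]
Put $\zeta=\sum_{f\ne\emptyset}\tau(S_f)S_f\Omega$, so that $\|\zeta\|\le d^{-1/4}$. The identity $\tau(S_1B)=\langle S_1B\Omega,\zeta\rangle$ holds for $B=S_g$, $g\in\F$. Both sides are weakly continuous, so it holds on $\A$.
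\end{proof}

\begin{lemma}\label{reverse}
There is $\alpha=\alpha(d,m)\in(0,1)$, with $\alpha\to1$ as $d\to\infty$, that has the following property. If $E_0\subset E$ and $\dim E_0\le m$, then there is $B\in\A$ such that $h=s^mI-S_1B$ is an isometry, $h^*E\subset E$, and
\[
h^*x=-\alpha x\qquad\text{for all }x\in E_0.
\]
\end{lemma}

\begin{proof}
If $[u_{pi}]$ is a unitary $d\times d$ matrix, then
\[
x_p'=\sum_iu_{pi}x_i,\qquad A_{pq}'=\sum_{i,j}u_{pi}\overline{u_{qj}}A_{ij}
\]
again satisfy \eqref{rel}, and $A'_{pq}\in S_1\A$. We will use nothing else about these elements. So we may assume that $E_0\subset\operatorname{span}\{x_1,\dots,x_m\}$.

As in the theory of Markov chains, we sum over the paths that return to $p$ for the first time:
\[
b_p=\sum_{k=1}^\infty\ \sum_{q_1,\dots,q_{k-1}\ne p}A_{pq_1}A_{q_1q_2}\cdots A_{q_{k-1}p}.
\]
None of these paths is an initial segment of another. By \eqref{rel}, the products have mutually orthogonal ranges, and each product of length $k$ is $d^{-k/2}$ times an isometry. Hence the series in $k$ converges in norm to an element of $S_1\A$, and
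\[
b_p^*b_p=\sum_{k\ge1}(d-1)^{k-1}d^{-k}I=I.
\]
The second relation in \eqref{rel} gives $b_p^*x_q=\delta_{pq}\,\rho\,x_q$, where
\[
\rho=\sum_{k\ge1}(d-1)^{k-1}\Bigl(\frac rd\Bigr)^k=\frac r{d-(d-1)r}.
\]
Notice that $0<1-\rho\le d(1-r)=d^{-1/2}$. In particular $s<\rho<1$.

Now let
\[
h_p=(s-b_p)(I-sb_p)^{-1}=sI-(1-s^2)\,b_p(I-sb_p)^{-1}.
\]
Since $b_p$ is an isometry, $\|(s-b_p)z\|=\|(I-sb_p)z\|$ for all $z$. Thus $h_p$ is an isometry in $sI+S_1\A$. Moreover,
\[
h_p^*x_p=\frac{s-\rho}{1-s\rho}\,x_p,\qquad h_p^*x_q=s\,x_q\quad(q\ne p).
\]
The product $h=h_1h_2\cdots h_m$ has the required properties, with
\[
\alpha=s^{m-1}\frac{\rho-s}{1-s\rho}.
\]
Finally, $\alpha\to1$ because $s\to1$ and
\[
1-\frac{\rho-s}{1-s\rho}=\frac{(1+s)(1-\rho)}{1-s\rho}\le\frac{2(1-\rho)}{1-s}\le2d^{-1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $P_E$ be the projection onto $E$, and consider
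\[
T=S_1^*(s^mI+2P_E).
\]
Since $S_1S_1^*x_i=x_i$, we have $\tau(S_1T)=2+s^m$. Let $B\in\A$. If $\|B\|>6$, then $\|T-B\|>3$. Otherwise Lemma \ref{average} gives
\[
\|T-B\|\ge|\tau(S_1T)-\tau(S_1B)|\ge2+s^m-6d^{-1/4}.
\]
Therefore
\begin{equation}\label{far}
\dist(T,\A)\ge2+s^m-6d^{-1/4}.
\end{equation}

Now take any $z_1,\dots,z_m\in\Hh$, and apply Lemma \ref{reverse} to the span of $P_Ez_1,\dots,P_Ez_m$. For the resulting $B$ and $h$ we have $T-B=S_1^*(h+2P_E)$. Hence, for $z=z_i$,
\begin{align*}
\|(T-B)z\|^2&\le\|hz\|^2+4\operatorname{Re}\langle z,h^*P_Ez\rangle+4\|P_Ez\|^2\\
&=\|z\|^2+4(1-\alpha)\|P_Ez\|^2 .
\end{align*}
This shows that
\begin{equation}\label{near}
\beta_m(T,\A)\le\sqrt{5-4\alpha}.
\end{equation}
As $d\to\infty$, the right sides of \eqref{far} and \eqref{near} tend to $3$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The right creation operators commute with $F^\infty$ and have orthogonal ranges. By Theorem \ref{Ber}, $\kappa(\U)\le3$ for every weakly closed subspace $\U$ of $F^\infty$. By Theorem \ref{lower}, $3\le\kappa_m(F^\infty)\le\kappa(F^\infty)\le3$.
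\end{proof}

Combining Theorems \ref{Ken} and \ref{lower}, we get

\begin{corollary}\label{typeL}
Let $\A$ be a free semigroup algebra with $n\ge2$. If $\A$ is not self-adjoint, then $\kappa(\A)\ge3$. If $\A$ is isomorphic to $F^\infty$, then $\kappa_m(\A)=3$ for all $m$.
\end{corollary}

\noindent\textbf{Remark.} The construction needs $d^2+d$ isometries with orthogonal ranges, so it is not available when $n=1$. The next section shows that its conclusion is false there.

\section{Distance estimates for a single isometry}

Here we will prove

\begin{theorem}\label{iso}
Let $V$ be an isometry, and let $\U$ be a weak* closed subspace of the weakly closed unital algebra generated by $V$. Then $\kappa(\U)\le1+\gamma<1.9$.
\end{theorem}

For the unilateral shift this gives the following form of Sarason's theorem.

\begin{corollary}\label{shift}
If $\U$ is a weakly closed unital subalgebra of $H^\infty$ and $T\in B(H^2)$, then
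\[
\dist(T,\U)\le1.9\,\sup\{\|Q^\perp TQ\|:Q\in\Lat\U\}.
\]
\end{corollary}

We will replace a functional \eqref{dual} by a random rank one functional and then correct the latter so that it vanishes on $\U$. The correction has a cost in norm, but its effect on the value at $T$ is linear and averages to zero.

Several ingredients are borrowed. Correcting a rank one functional by almost weakly null vectors is a standard device in the theory of dual algebras, on which [B] relies. Averaging an operator to a multiplication or Toeplitz operator is used in [Ar], [R] and [D]. The inner function \eqref{theta} below comes from a classical proof of Carath\'eodory's approximation theorem.

In the next lemma $\B$ is one of two algebras acting on a space $\K$:
\begin{itemize}
\item[(a)] $\B=L^\infty(\mu)$ and $\K=L^2(\mu)$, with $\mu$ a finite Borel measure on the circle;
\item[(b)] $\B=H^\infty$ and $\K=H^2$, with $\mu$ normalized Lebesgue measure.
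\end{itemize}
Integrals of functions on the circle are taken with respect to $\mu$.

\begin{lemma}\label{correct}
For every $T\in B(\K)$ there is $\phi\in L^\infty(\mu)$, $\|\phi\|_\infty\le\|T\|$, with the following property. Let $x,y\in\K$, $f\in L^1(\mu)$ and $\varepsilon>0$, and put $g=f-x\bar y$. Then there are random vectors $X,Y$ in $\K$ such that:
\begin{itemize}
\item[(i)] $\langle hX,Y\rangle=\int hf$ for all $h\in\B$;
\item[(ii)] $\|\E X-x\|<\varepsilon$ and $\|\E Y-y\|<\varepsilon$;
\item[(iii)] $\E\|X\|^2<\|x\|^2+\|g\|_1+\varepsilon$ and $\E\|Y\|^2<\|y\|^2+\|g\|_1+\varepsilon$;
\item[(iv)] $\bigl|\E\langle TX,Y\rangle-\langle T\E X,\E Y\rangle-\int\phi g\bigr|<\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof in case \textup{(a)}]
Let $T_N=\sum_I1_IT1_I$, where $I$ runs over the $2^N$ half-open dyadic arcs of generation $N$. A subsequence of $(T_N)$ converges weakly. Its limit commutes with every $1_I$, so it is multiplication by a function $\phi$ with $\|\phi\|_\infty\le\|T\|$.

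Choose measurable unimodular functions $c$ and $v$ such that $\bar c\,|g|=g$ and $v(c\bar y-\bar x)\ge0$. Then
\[
p=cv\bar y+x\bar v=v(c\bar y-\bar x)+2\operatorname{Re}(x\bar v)
\]
is real. At each point of the circle let $u_-\le0\le u_+$ be the roots of
\begin{equation}\label{quad}
u^2+pu=|g|.
\end{equation}
Both belong to $L^2(\mu)$. For $0\le t\le1$, let $u_t=u_+$ at the points where $t(u_+-u_-)\le-u_-$, and $u_t=u_-$ elsewhere. Then $\int_0^1u_t\,dt=0$, and \eqref{quad} gives $\int_0^1u_t^2\,dt=|g|$.

Take independent variables $t_I$, uniform on $[0,1]$, one for each arc of generation $N$. Put
\[
\xi=\sum_I1_I\,v\,u_{t_I},\qquad X=x+\xi,\qquad Y=y+c\xi .
\]
On the arc $I$, with $u=u_{t_I}$, we have $X\bar Y=x\bar y+\bar c\,(u^2+pu)=f$. This is (i). Since $\E\xi=0$ and $\E|\xi|^2=|g|$, we get (ii) and (iii). By independence,
\[
\E\langle TX,Y\rangle-\langle Tx,y\rangle=\E\langle T\xi,c\xi\rangle=\int_0^1\langle T_Nvu_t,cvu_t\rangle\,dt .
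\]
Along the chosen subsequence this tends to $\int\phi\,\bar c\,|g|=\int\phi g$, by dominated convergence. So (iv) holds for a suitable $N$.
\end{proof}

\begin{proof}[Proof in case \textup{(b)}]
\emph{Step 1: the function $\phi$.} Let $\omega_t(z)=\exp(-t\frac{1+z}{1-z})$ for $t\geq 0$. These functions are inner, $\omega_s\omega_t=\omega_{s+t}$, and the subspaces $\omega_tH^2$ decrease to $\{0\}$. Extend $T$ to $L^2$ by letting it vanish on $L^2\ominus H^2$.

Let $\pi_R$ be the probability measure $dt/(t\log R)$ on $[1,R]$. For fixed $k\ge1$ and $s\ge0$, the image of $\pi_R$ under $t\mapsto kt+s$ differs from $\pi_R$ by $O(1/\log R)$ in total variation. Choose $R_j\to\infty$ such that the operators $\int\bar\omega_tT\omega_t\,d\pi_{R_j}(t)$ converge weakly.

By the translation invariance just noted, the limit commutes with every $\omega_s$. Since $\omega_s(e^{i\vartheta})=e^{-is\cot(\vartheta/2)}$, these unitaries generate the von Neumann algebra $L^\infty$. Hence the limit is multiplication by some $\phi$ with $\|\phi\|_\infty\le\|T\|$. By the dilation invariance,
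\begin{equation}\label{limit}
\lim_{j\to\infty}\int\langle T\omega_{kt}a,\omega_{kt}b\rangle\,d\pi_{R_j}(t)=\int\phi\,a\bar b\qquad(a,b\in L^2,\ k\ge1).
\end{equation}

\emph{Step 2: an approximation.} Let $\eta>0$, and let $F\in H^2$ be an outer function with
\[
|F|^2=|x|^2+|g|+\eta\,(1+|x|^2+|y|^2).
\]
Then $x/F\in H^\infty$ and $|x/F|^2\le(1+\eta)^{-1}$. Let $\sigma$ be a Fej\'er mean of $x/F$. It is an analytic polynomial satisfying the same bound. Put
\[
x'=F\sigma,\qquad g'=f-x'\bar y,\qquad q=|F|^2(1-|\sigma|^2),\qquad c=\overline{g'}/q .
\]
We have $q\ge\frac\eta{1+\eta}|F|^2$ and
\[
|g'|\le|g|+2|F||y|\le(1+2\eta^{-1/2})|F|^2.
\]
So $c$ is bounded, with a bound depending only on $\eta$. The Fej\'er means converge almost everywhere. By dominated convergence, as their order increases, $x'\to x$ in $L^2$, $g'\to g$ in $L^1$, and
\[
\int|c|^2q\ \longrightarrow\ \int\frac{|g|^2}{|F|^2-|x|^2}\le\|g\|_1 .
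\]
We can therefore fix $\eta$, and then $\sigma$, so that
\begin{equation}\label{approx}
\begin{gathered}
\|F\|^2<\|x\|^2+\|g\|_1+\varepsilon,\qquad\int|c|^2q<\|g\|_1+\varepsilon,\\
\|x'-x\|<\varepsilon,\qquad\|T\|\,\|g'-g\|_1<\varepsilon .
\end{gathered}
\end{equation}

\emph{Step 3: the vectors $X$ and $Y$.} Fix $N>\deg\sigma$. Let $\lambda$ be uniform on the circle, let $t$ be independent of $\lambda$ with law $\pi_{R_j}$, and put $\omega=\lambda z^N\omega_t$. Then $\bar\sigma\omega\in H^\infty$ has norm less than one, so
\begin{equation}\label{theta}
\theta=\frac{\sigma+\omega}{1+\bar\sigma\omega}
\end{equation}
is inner. Let $X=F\theta$ and $\xi=X-x'$. Expanding \eqref{theta}, we get
\begin{equation}\label{expand}
\xi=\sum_{k\ge1}\lambda^k\omega_{kt}\,a_k,\qquad a_k=z^{Nk}(-\bar\sigma)^{k-1}(1-|\sigma|^2)F .
\end{equation}
Each $a_k$ is in $H^2$, the norms $\|a_k\|$ decay geometrically, and $\sum_k|a_k|^2=q$. In particular $\xi\in\omega_tH^2$.

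Put $w=y-cx'\in L^2$. Since $X\bar\xi=|F|^2-X\overline{x'}=q-\xi\overline{x'}$ and $\bar cq=g'$,
\begin{equation}\label{product}
X\,\overline{(y+c\xi)}=x'\bar y+\xi\bar y+\bar c\,(q-\xi\overline{x'})=f+\xi\bar w .
\end{equation}
Let $w_t$ be the projection of $w$ onto $\omega_tH^2$, and let $P_+$ be the projection onto $H^2$. Define
\[
Y_0=P_+(y+c\xi),\qquad Y=Y_0-P_+\bigl((1-\bar\sigma\theta)w_t\bigr).
\]
Notice that $X\,\overline{(1-\bar\sigma\theta)}=F(\theta-\sigma)=\xi$. So for $h\in H^\infty$, \eqref{product} gives
\[
\langle hX,Y\rangle=\int hf+\langle h\xi,w-w_t\rangle=\int hf,
\]
because $h\xi\in\omega_tH^2$. This is (i).

\emph{Step 4: the averages.} We have $\|X\|=\|F\|$. Integrating \eqref{expand} first in $\lambda$, we find
\[
\E X=x',\qquad\E Y_0=y,\qquad\E\|Y_0\|^2\le\|y\|^2+\int|c|^2q,
\]
and
\[
\E\langle TX,Y_0\rangle-\langle Tx',y\rangle=\sum_{k\ge1}\int\langle T\omega_{kt}a_k,\omega_{kt}\,ca_k\rangle\,d\pi_{R_j}(t).
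\]
By \eqref{limit} and the decay of $\|a_k\|$, the last sum tends to $\int\phi\,\bar c\,q=\int\phi g'$ as $j\to\infty$. Moreover $\|Y-Y_0\|\le2\|w_t\|$, and $\|w_t\|\to0$ as $t\to\infty$. Hence $\E\|Y-Y_0\|^2\to0$ as $j\to\infty$. Together with \eqref{approx}, this gives (ii), (iii) and (iv) for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
By the Wold decomposition and the spectral theorem, we may assume that $V$ is multiplication by $z$ on a countable direct sum $\Hh=\bigoplus_{l\geq 1}\K_l$ of spaces of type (a) or (b). Every $A\in\U$ then has the form $\bigoplus_lh_l$ with $h_l\in\B_l$.

Let $T\in B(\Hh)$ and $\beta=\beta(T,\U)$. Let $T_l$ be the compression of $T$ to $\K_l$, and let $\phi_l$ be the function that Lemma \ref{correct} assigns to $T_l$. Take a functional $\psi$ as in \eqref{dual} that vanishes on $\U$, and put $f_l=\sum_jx_l^j\overline{y_l^j}$. Then $\sum_l\|f_l\|_1\le1$, and
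\begin{equation}\label{annih}
\sum_l\int h_lf_l\,d\mu_l=0\qquad\text{whenever }\bigoplus_lh_l\in\U .
\end{equation}

We claim that for all $x,y\in\Hh$, with $g_l=f_l-x_l\overline{y_l}$,
\begin{equation}\label{key}
\Bigl|\langle Tx,y\rangle+\sum_l\int\phi_lg_l\,d\mu_l\Bigr|\le\beta\Bigl(\frac{\|x\|^2+\|y\|^2}2+\sum_l\|g_l\|_1\Bigr).
\end{equation}
To see this, apply Lemma \ref{correct} to $x_l,y_l,f_l$ and $2^{-l}\varepsilon$, taking the pairs $(X_l,Y_l)$ independent. By (iii), $X=(X_l)$ and $Y=(Y_l)$ are square integrable random vectors in $\Hh$. By (i) and \eqref{annih}, $Y\perp\U X$ almost surely. Hence \eqref{rankone} and (iii) give
\[
|\E\langle TX,Y\rangle|\le\beta\Bigl(\frac{\|x\|^2+\|y\|^2}2+\sum_l\|g_l\|_1+\varepsilon\Bigr).
\]
By independence,
\[
\E\langle TX,Y\rangle=\langle T\E X,\E Y\rangle+\sum_l\bigl(\E\langle T_lX_l,Y_l\rangle-\langle T_l\E X_l,\E Y_l\rangle\bigr).
\]
Using (ii) and (iv) and letting $\varepsilon\to0$, we obtain \eqref{key}.

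Now let $(\zeta_j)$ be independent standard complex Gaussian variables, and apply \eqref{key} to
\[
x=\sum_j\zeta_jx^j,\qquad y=\sum_j\zeta_jy^j.
\]
We have $\E\langle Tx,y\rangle=\psi(T)$, $\E g_l=0$, $\E\|x\|^2\le1$ and $\E\|y\|^2\le1$. Lemma \ref{gauss}, applied at almost every point of the circle, gives
\[
\E\sum_l\|g_l\|_1\le\gamma\sum_l\int\Bigl(\sum_j|x_l^j|^2\Bigr)^{1/2}\Bigl(\sum_j|y_l^j|^2\Bigr)^{1/2}d\mu_l\le\gamma .
\]
Taking expectations in \eqref{key}, we conclude that $|\psi(T)|\le(1+\gamma)\beta$. Since $\psi$ is arbitrary, $\dist(T,\U)\le(1+\gamma)\beta$.
\end{proof}

\section{Examples}

The first example shows that the constant in Corollary \ref{shift} cannot be lowered to $1$.

\begin{example}
$\kappa(H^\infty)\ge2/\sqrt3$.
\end{example}

\begin{proof}
Define $T(x_0+x_1z+x_2z^2+\cdots)=x_0-x_1z$. For $h\in H^\infty$,
\[
\langle(T-h)1,1\rangle-\langle(T-h)z,z\rangle=2,
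\]
so $\dist(T,H^\infty)\ge1$.

Let $\|x\|=1$ and $\nu=\|Tx\|^2$. Write $|x_0|^2-|x_1|^2=\nu a$ and $2|x_0x_1|=\nu u$, where $a^2+u^2=1$ and $u\ge0$. For $|\lambda|=1$, the inner function $h=(a+\lambda z)/(1+a\lambda z)$ begins with $a+\lambda u^2z$. For a suitable $\lambda$,
\[
\langle hx,Tx\rangle=\nu\,(1-u^2+\tfrac12u^3)\ge\tfrac12\nu .
\]
Therefore $\|Tx-\frac12hx\|^2\le\frac12\nu+\frac14\le\frac34$, and $\beta(T,H^\infty)\le\sqrt3/2$.
\end{proof}

Corollary \ref{typeL} suggests that every non-self-adjoint free semigroup algebra has constant $3$. This is false. The algebras below come from the atomic representations of [DP].

\begin{example}
There are free semigroup algebras on two generators with $\kappa>3$. In fact, the supremum of their constants is at least $\sqrt{28/3}$.
\end{example}

\begin{proof}
Fix $k$, and let $\Gamma_1,\dots,\Gamma_k$ be anticommuting self-adjoint unitaries on some $\C^N$. Put $m=kN$, take $d\ge m$, and keep the notation of Section 2. We write $o(1)$ for a quantity that vanishes in the limit when first $d\to\infty$ and then $k\to\infty$.

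\emph{The algebra.} For $1\le l\le k$, let $p_l$ be the infinite word that repeats the letter $1$ followed by $dN+l$ letters $2$. Let $\Hh_l$ have an orthonormal basis $\{\xi_w\}$ indexed by the infinite words $w$ of the form $fp_l$, $f\in\F$. On $\Hh=\bigoplus_l\Hh_l$ define $S_i\xi_w=\xi_{iw}$, and let $\A$ be the free semigroup algebra of $S_1,S_2$. Its elements are block diagonal for this decomposition.

Let $P$ be the projection onto the span of the $\xi_w$ with $w$ periodic. Then $\dim P\Hh_l>dN$. If $w=fff\cdots$, the powers of $S_f$ converge weakly to the projection onto $\C\xi_w$, and $\xi_w$ is cyclic for its summand $\Hh_l$. Hence $\A$ contains $CP$ for every block diagonal operator $C$.

The other $\xi_w$ are wandering, and $P^\perp\Hh$ is invariant. In each $\Hh_l$ choose $N$ of them that generate orthogonal invariant subspaces. Applying the construction of Section 2 to these $m$ vectors, we obtain a subspace
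\[
\widetilde E=E\otimes\C^m\subset P^\perp\Hh,\qquad\C^m=\bigoplus_{l=1}^k\C^N,
\]
with projection $\widetilde P$. Compressions of elements of $\A$ to $\widetilde E$ have the form $C\otimes I$. Let $J$ be a block diagonal partial isometry with range $\widetilde E$ and initial space contained in $P\Hh$.

\emph{The operator.} Define $W_\pm:E\otimes\C^N\to\widetilde E$ by
\[
W_\pm(x\otimes v)=(2k)^{-1/2}\,x\otimes\bigl((I\pm\Gamma_l)v\bigr)_{l=1}^k .
\]
If $Q$ is the projection onto the sum of $tk$ of the spaces $\Hh_l$, then $W_\pm^*QW_\pm=tI\pm k^{-1}\sum I\otimes\Gamma_l$, summed over the corresponding $l$. By anticommutation,
\[
\|W_\pm^*QW_\pm-tI\|\le k^{-1/2}.
\]
So $M=W_+W_-^*$ satisfies $\|Q^\perp MQ\|\le\frac12+k^{-1/2}$ for every such $Q$. The diagonal blocks of $M$ vanish, since $(I+\Gamma_l)(I-\Gamma_l)=0$. Put $a=\sqrt{20}/3$ and
\[
T=S_1^*\bigl(s^mP^\perp+\tfrac53\widetilde P+aMJ\bigr).
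\]

\emph{An upper bound for $\beta(T,\A)$.} Write a unit vector as $z=z_0+z_1+z_2$, with $z_0=\widetilde Pz$ and $z_1=Pz$. Then $z_0\in E_0\otimes\C^m$ for some $E_0\subset E$ with $\dim E_0\le m$. Take $h=s^mI-S_1B$ from Lemma \ref{reverse}. Its construction does not depend on the wandering vector, so $h^*z_0=-\alpha z_0$ and $h^*\widetilde E\subset\widetilde E$. Hence $\|hz_0+z_0\|^2\le2(1-\alpha)$ and $hz_2\perp\widetilde E$.

Let $Q$ be the projection onto the sum of those $\Hh_l$ in which $z_1$ has a non-zero component. Then $\A z$ contains $Q\Hh$, and $BP^\perp\in\A$. Therefore
\begin{align*}
\dist(Tz,\A z)&\le\|Q^\perp(T-BP^\perp)z\|\\
&\le\bigl\|Q^\perp\bigl(h(z_0+z_2)+\tfrac53z_0\bigr)+aQ^\perp MQJz_1\bigr\|\\
&\le\Bigl[\bigl(\tfrac23\|z_0\|+\tfrac a2\|z_1\|\bigr)^2+\|z_2\|^2\Bigr]^{1/2}+o(1).
\end{align*}
Since $\frac49+\frac{a^2}4=1$, we get $\beta(T,\A)\le1+o(1)$.

\emph{A lower bound for $\dist(T,\A)$.} Consider the functional
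\[
\Psi(X)=\frac1{dN}\tr\Bigl[W_+^*\widetilde PS_1X\bigl(\tfrac83W_++aJ^*W_-\bigr)\Bigr].
\]
The ranges of $W_+$ and $J^*$ are orthogonal, and $\frac{64}9+a^2=\frac{28}3$. So $\|\Psi\|\le\sqrt{28/3}+o(1)$. Since $\widetilde PS_1S_1^*=\widetilde P$ and $W_\pm^*W_\pm=I+o(1)$,
\[
\Psi(T)=\tfrac83\bigl(s^m+\tfrac53\bigr)+a^2+o(1)=\tfrac{28}3+o(1).
\]
Let $B\in\A$. The term of $\Psi(B)$ containing $J^*$ is zero, because it is a multiple of the trace of a block diagonal operator times $M^*$. The other term is $\frac83\tau(S_1B)$ times the normalized trace of $W_+^*W_+$. By Lemma \ref{average} it is $o(1)\|B\|$. We need only consider $\|B\|\le2\|T\|$, and $\|T\|$ is bounded independently of $k$ and $d$. Thus $\dist(T,\A)\ge\sqrt{28/3}-o(1)$.
\end{proof}

\section{Open Questions}

Theorem \ref{main} gives the distance constant of $F^\infty$ for every $n$ except one.

\begin{problem}
Determine $\kappa(H^\infty)$.
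\end{problem}

By Example 1 and Theorem \ref{iso}, it lies between $2/\sqrt3$ and $1+\gamma$. We do not claim that either bound is sharp. The supremum of the constants over all isometries is at least $\sqrt{3/2}$, since this is the constant of the $3\times3$ diagonal matrices [DO].

\begin{problem}
Determine the supremum of $\kappa(\A)$ over all free semigroup algebras $\A$.
\end{problem}

By Example 2 and [FK], it lies between $\sqrt{28/3}$ and $\sqrt{26}$.

\begin{problem}
For $n\ge2$, which weakly closed unital subalgebras of $F^\infty$ have constant $3$?
\end{problem}

The proof of Theorem \ref{lower} can be carried out with words in two letters, so it applies to every such subalgebra that contains $S_1$ and $S_2$. On the other hand, by Theorem \ref{iso}, the subalgebra generated by a single inner function has constant less than $1.9$.

\end{document}
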